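\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{ThmIntro}{Theorem}
\newtheorem{RemIntro}[ThmIntro]{Remark}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dn}{\partial_\nu}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Nodal lines for Lane Emden problems]{The nodal line of least energy solutions to Lane Emden problems in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least energy nodal solutions of
\[
-\Delta u=|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
where $\Omega\subset\R^2$ is bounded, convex and symmetric with respect to a point. For every $p>1$ we prove that the nodal set is a simple arc joining two distinct boundary points. The domain needs no axis of symmetry and no smoothness, and the result holds for general superlinear nonlinearities. For the logarithmic nonlinearity $u\log u^2$ we prove that the nodal set reaches the boundary in every smooth bounded convex domain of $\R^n$, without any symmetry. Finally, in smooth centrally symmetric convex planar domains, we show that low energy nodal solutions of the Lane Emden problem are asymptotically odd as $p\to+\infty$.
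\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the sign changing solutions of
\begin{equation}\tag{$\mathcal P_p$}\label{Pp}
-\Delta u=|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\Omega$ is a bounded planar domain and $p>1$.

Grossi, Grumiau and Pacella \cite{GGP2} described the radial solution with two nodal regions in the disc as $p\to+\infty$. Its nodal line is a circle which shrinks to the origin. That solution does not have least energy among all nodal solutions, because in a ball the nodal set of a least energy nodal solution reaches the boundary \cite{AP}. One would like to know whether the same is true in convex domains. This is the nonlinear form of Payne's conjecture \cite{P1} on the second Dirichlet eigenfunction.

The linear problem is well understood. After the results of Payne \cite{P2} and Lin \cite{L1} in symmetric domains, it was solved for convex planar domains by Melas \cite{Me} and Alessandrini \cite{Al}. Recent preprints cover convex domains in every dimension (Sun \cite{Su}) and simply connected planar domains \cite{SC}. The conjecture fails in domains with holes \cite{HHN,FL}.

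Much less is known for \eqref{Pp}. The nodal line reaches the boundary when $p$ is close to $1$ and $\Omega$ is convex \cite{GT}, and in the regime $p\to+\infty$ studied in \cite{GGP1}. To our knowledge, every result valid for all exponents needs a mirror symmetry: radial domains \cite{AP}, Steiner symmetric domains \cite{BK} and, for the $p$-Laplacian, circularly symmetric domains \cite{Bo}. Even a general parallelogram is not covered. The linear methods do not carry over. One cannot take linear combinations of solutions, and minimizers may jump when the domain is deformed.

We give a complete answer in centrally symmetric convex planar domains. We work with the more general problem
\begin{equation}\tag{$\mathcal P$}\label{P}
-\Delta u=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
assuming that, for some $C,q>0$,
\begin{equation}\tag{$F$}\label{F}
f\in C^1(\R),\quad f(0)=0,\quad |f'(s)|\le C(1+|s|^q),\quad f'(s)>\frac{f(s)}s\ \text{ for } s\ne0.
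\end{equation}
Put $F(s)=\int_0^sf$, $v^+=\max(v,0)$, $v^-=\min(v,0)$ and
\[
\E(v)=\int_\Omega\Big(\frac12|\nabla v|^2-F(v)\Big),\qquad
\M=\{v\in H^1_0(\Omega): v^\pm\neq0,\ \E'(v)v^\pm=0\}.
\]
By a \emph{least energy nodal solution} we mean a minimizer of $\E$ on $\M$. For \eqref{Pp} minimizers exist, and they are exactly the sign changing solutions of least energy \cite{CCN,BW}. We write $\N(u)=\{x\in\Omega:u(x)=0\}$ and denote by $\nu$ the outer normal.

\begin{ThmIntro}\label{T1}
Let $\Omega\subset\R^2$ be a bounded convex domain with $\Omega=-\Omega$. Let $f$ satisfy \eqref{F}, for instance $f(s)=|s|^{p-1}s$ with any $p>1$. Let $u$ be a least energy nodal solution of \eqref{P}.

$i)$ The set $\N(u)$ is a simple $C^2$ arc whose ends converge to two distinct points of $\partial\Omega$. Moreover, $\dn u$ takes each sign on a set of positive length.

$ii)$ The function $u$ is not even, and $u(x)-u(-x)$ has exactly two nodal regions.

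$iii)$ If $f$ is odd, then either $u$ is odd or $u(x)+u(-x)$ has at least three nodal regions.
\end{ThmIntro}

Part $i)$ is the conclusion of the Melas--Alessandrini theorem. One step of its proof extends to even solutions the planar Morse index bound proved in \cite{AP} for radial ones.

\begin{ThmIntro}\label{T2}
Let $\Omega$ and $f$ be as in Theorem~\ref{T1}. If an even nodal solution of \eqref{P} does not change sign near $\partial\Omega$, then its Morse index is at least three.
\end{ThmIntro}

For one nonlinearity we can remove both the symmetry and the restriction on the dimension. Letting $p\to1$ in $-\Delta u=\frac2{p-1}(|u|^{p-1}u-u)$ leads to
\begin{equation}\tag{$\mathcal P_{\log}$}\label{Plog}
-\Delta u=u\log u^2\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
Least energy nodal solutions of \eqref{Plog} are defined as above.

\begin{ThmIntro}\label{T3}
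Let $\Omega\subset\R^n$, $n\ge2$, be any smooth bounded convex domain, and let $u$ be a least energy nodal solution of \eqref{Plog}. Then $\dn u$ changes sign on $\partial\Omega$. In particular $\overline{\N(u)}\cap\partial\Omega\ne\emptyset$.
\end{ThmIntro}

Our last result concerns families $w_p$ of nodal solutions of \eqref{Pp} such that, as $p\to+\infty$,
\begin{equation}\label{low}
p\int_\Omega|\nabla w_p|^2\to16\pi e,\qquad p\,|\max w_p+\min w_p|\le K.
\end{equation}
Least energy nodal solutions satisfy the first condition \cite{GGP1}. The second one follows from the first by work of Chen, Cheng and Zhao, see \cite[Section 1.1]{CLZ}. In the disc, asymptotic antisymmetry was proved in \cite{GGP2}, and exact antisymmetry for large $p$ in \cite{CLZ}. Let $G$ be the Green function of $\Omega$.

\begin{ThmIntro}\label{T4}
Let $\Omega\subset\R^2$ be a smooth bounded convex domain with $\Omega=-\Omega$, and let $w_p$ satisfy \eqref{low}. Then, along a subsequence and for some $a\in\Omega\setminus\{0\}$,
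\[
pw_p\to8\pi\sqrt e\,\big(G(\cdot,a)-G(\cdot,-a)\big)\quad\text{in }C^1_{\rm loc}(\Omega\setminus\{\pm a\}).
\]
In particular the limit is odd.
\end{ThmIntro}

\begin{RemIntro}
We do not prove the nodal line conjecture for \eqref{Pp} in convex domains without symmetry. Nor do we prove that the solutions in Theorem~\ref{T1} are odd; part $iii)$ only identifies the remaining alternative.
\end{RemIntro}

A point reflection has no mirror, so the polarization arguments of \cite{BWW,BK} are not available for Theorem~\ref{T1}. Instead we exchange $u(x)$ and $u(-x)$ on a pair of opposite nodal regions of their difference. This produces another minimizer, and unique continuation then leaves room for only one such pair. Combining a reflected minimizer with unique continuation is an idea of Lopes \cite{Lo}. We then compare the sign of the difference along $\partial\Omega$ with Rellich's identity, as Lin did for linear and linearized problems \cite{L1,L2}.

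For Theorem~\ref{T3} we divide $u$ by a log-concave positive solution and translate the quotient. The use of a log-concave ground state in the linear nodal problem is due to Sun \cite{Su}. Differentiating an eigenfunction with respect to a log-concave weight goes back at least to Klartag \cite{Kl}. Here the nonlinearity creates an additional term, which we absorb by a uniform concavity estimate.

Section~2 collects preliminary facts. Section~3 contains the two main propositions, and Section~4 the proofs of Theorem~\ref{T1} and Theorem~\ref{T2}. Theorem~\ref{T3} is proved in Section~5 and Theorem~\ref{T4} in Section~6.

\section{Preliminary results}

In Sections 2--4, $\Omega$ and $f$ are as in Theorem~\ref{T1}, and $\tilde v(x)=v(-x)$. We use the following standard facts.
\begin{itemize}
\item If $v\in H^1_0(\Omega)\cap C(\Omega)$ and $N$ is a nodal region of $v$, then $v\chi_N\in H^1_0(\Omega)$, with gradient $\chi_N\nabla v$.
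\item If $v\in H^1_0(\Omega)$ and $\Delta v\in L^2(\Omega)$, then $v\in H^2(\Omega)\subset C(\overline\Omega)$, by convexity \cite[Theorem 3.2.1.2]{Gr}. Moreover $\nabla v=(\dn v)\nu$ a.e.\ on $\partial\Omega$.
\item A solution of $-\Delta\psi=c\psi$, $c\in L^\infty$, in a connected open set vanishes identically if it vanishes on an open subset.
\end{itemize}
Thus solutions of \eqref{P} belong to $H^2(\Omega)$ and to $W^{3,r}_{\rm loc}(\Omega)$ for all $r<\infty$. For a solution $u$ we set
\[
L=-\Delta-f'(u),\qquad Q(\varphi)=\int_\Omega|\nabla\varphi|^2-f'(u)\varphi^2.
\]

\subsection{Minimizers on the nodal Nehari set}

The first two statements below are known \cite{CCN,BW,BWW}. We include the proof because $\Omega$ is not assumed to be smooth.

\begin{Lem}\label{min}
Let $u$ minimize $\E$ on $\M$. Then $u$ solves \eqref{P} and has exactly two nodal regions. If $u$ is even, then $Q(\varphi)\ge0$ for every odd $\varphi\in H^1_0(\Omega)$.
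\end{Lem}

\begin{proof}
By \eqref{F}, $f(s)/s$ is strictly increasing in $|s|$ on each half-line. Hence, if $v\neq0$ and $\E'(v)v=0$,
\begin{equation}\label{fib}
\tfrac{d}{dt}\E(tv)\ \text{ has the sign of }1-t\quad\text{for }t>0.
\end{equation}
Fix $\varphi\in H^1_0(\Omega)$ and let $v=su^++tu^-+\varepsilon\varphi$. The quantities $\E'(v)v^+$ and $\E'(v)v^-$ are continuous in $(s,t,\varepsilon)$. For $\varepsilon=0$ they have the signs of $1-s$ and $1-t$. By the Poincar\'e--Miranda theorem there are $(s_\varepsilon,t_\varepsilon)\to(1,1)$, as $\varepsilon\to0$, such that $u_\varepsilon=s_\varepsilon u^++t_\varepsilon u^-$ satisfies $u_\varepsilon+\varepsilon\varphi\in\M$. By \eqref{fib} and minimality,
\begin{equation}\label{comp}
\E(u_\varepsilon)\le\E(u)\le\E(u_\varepsilon+\varepsilon\varphi).
\end{equation}
So $\varepsilon\E'(u)\varphi+o(\varepsilon)\ge0$ for both signs of $\varepsilon$, and $\E'(u)=0$.

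If $u$ is even and $\varphi$ is odd, then $\E'(u_\varepsilon)\varphi=0$ by parity. In this case \eqref{comp} gives $\frac12\varepsilon^2Q(\varphi)+o(\varepsilon^2)\ge0$.

Finally, $\E(u\chi_N)>0$ for each nodal region $N$, by \eqref{fib}. The restriction of $u$ to two regions of opposite sign belongs to $\M$, so there is no third region.
\end{proof}

\subsection{Behavior at the boundary}

We call a function $\psi\not\equiv0$ \emph{admissible} if it is of class $H^2$ near $\partial\Omega$, vanishes on $\partial\Omega$, and solves $-\Delta\psi=c\psi$ in $\Omega\setminus S$ for some $c\in L^\infty(\Omega)$ and some finite set $S\subset\Omega$. We regard $\psi$ as a function on $\Omega\setminus S$. Nontrivial solutions of \eqref{P} are admissible, and so is the difference of two distinct solutions.

\begin{Lem}\label{bdry}
Let $\psi$ be admissible.

$a)$ For a.e.\ $z\in\partial\Omega$,
\begin{equation}\label{rad}
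\lim_{t\uparrow1}\frac{\psi(tz)}{1-t}=-(z\cdot\nu(z))\,\dn\psi(z),\qquad z\cdot\nu(z)>0.
\end{equation}

$b)$ There is no open arc of $\partial\Omega$ on which $\dn\psi=0$ a.e.

$c)$ If $\psi\ge0$ near $\partial\Omega$, then $\dn\psi<0$ a.e.
\end{Lem}

\begin{proof}
$a)$ The map $(t,z)\mapsto tz$ is bi-Lipschitz near $t=1$. The functions $\psi$ and $x\cdot\nabla\psi$ are in $H^1$ near $\partial\Omega$. Hence, on almost every ray, they are absolutely continuous up to the boundary and attain their traces, which are $0$ and $(z\cdot\nu)\dn\psi$. This gives \eqref{rad}.

$b)$ Otherwise the extension of $\psi$ by zero would solve the equation across the arc, and $\psi\equiv0$ by unique continuation.

$c)$ By the strong maximum principle and unique continuation, $\psi>0$ near $\partial\Omega$. A convex curve is twice differentiable almost everywhere, so almost every $z$ is touched by an interior disc. Now apply Hopf's lemma and \eqref{rad}.
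\end{proof}

Let $u$ solve \eqref{P} and let $e\in\R^2$. The field $(\partial_eu)\nabla u-(\frac12|\nabla u|^2-F(u))e$ is in $W^{1,1}(\Omega)$ and has zero divergence. Integrating, we obtain Rellich's identity
\begin{equation}\label{rel}
\int_{\partial\Omega}(\dn u)^2\,\nu=0.
\end{equation}

\subsection{Odd and even functions}

The next lemma is where convexity and the dimension play their main role.

\begin{Lem}\label{odd}
Let $\psi$ be admissible and odd, and assume that $N=\{\psi>0\}$ is connected. Let $g\in L^2(\partial\Omega)$ be nonnegative, with $g>0$ a.e.\ on $\{\dn\psi\ne0\}$. Then
\[
\int_{\partial\Omega}g\,(\dn\psi)\,\nu\ne0.
\]
\end{Lem}

\begin{proof}
Let $P$ be the set of $z\in\partial\Omega$ at which the limit in \eqref{rad} exists and is positive. Since $\psi$ is odd, $P\cap(-P)=\emptyset$. By Lemma~\ref{bdry}, $P\ne\emptyset$, and $P$ coincides with $\{\dn\psi<0\}$ up to a null set.

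Each point of $P$ is the end of a segment lying in $N$. So any two points of $P$ are joined by a path through $N$, and any two points of $-P$ by a path through $-N$. These paths are disjoint. By the Jordan curve theorem, no four boundary points in cyclic order can belong alternately to $P$ and to $-P$.

Parametrize $\partial\Omega$ by the polar angle, chosen so that $0\in P$. Then $\pi\in-P$. Let $\alpha=\sup(P\cap[0,\pi))$. If some $\theta\in(-\pi,\alpha-\pi)$ were in $P$, we could choose $\theta'\in P\cap(\theta+\pi,\pi)$. The points $0<\theta+\pi<\theta'<\pi$ would then alternate between $P$ and $-P$. Therefore $P$ is contained in the arc $\gamma=[\alpha-\pi,\alpha]$. It follows that $\dn\psi\ge0$ a.e.\ on $-\gamma$ and, by oddness, $\dn\psi\le0$ a.e.\ on $\gamma$.

The ends of $\gamma$ are antipodal, so $\Omega$ has two parallel supporting lines through them. Let $e$ be a unit vector parallel to these lines. By convexity we may choose its sign so that $\nu\cdot e\ge0$ on $\gamma$ and $\nu\cdot e\le0$ on $-\gamma$. Then
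\[
g\,(\dn\psi)\,(\nu\cdot e)\le0\quad\text{a.e.\ on }\partial\Omega.
\]
If the integral of this function were zero, then $\dn\psi=0$ a.e.\ where $\nu\cdot e\ne0$. But $\nu\cdot e\neq0$ a.e.\ on the two open arcs lying strictly between the supporting lines. This contradicts Lemma~\ref{bdry}\,$b)$.
\end{proof}

\begin{Lem}\label{even}
An even continuous function on $\Omega$ with at most two nodal regions does not change sign near $\partial\Omega$.
\end{Lem}

\begin{proof}
We may assume that there are two regions $N_1,N_2$ of opposite signs. Each is symmetric. In $N_i\setminus\{0\}$ join a point $x$ to $-x$ by a path. Together with its reflection, this path forms a closed curve $\gamma_i\subset N_i$ with odd winding number around $0$.

Let $y$ be a point of $\gamma_1\cup\gamma_2$ closest to $0$, say $y\in\gamma_1$. The segment from $0$ to $y$ misses $\gamma_2$, so $y$ lies in a bounded component of $\R^2\setminus\gamma_2$. Since $N_1$ is connected and misses $\gamma_2$, it lies in the same component. Hence $N_1$ is contained in the convex hull of $\gamma_2$, which is a compact subset of $\Omega$.
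\end{proof}

\section{The odd part of a solution}

The first proposition uses that $u$ is a global minimizer, and not only that it has Morse index two.

\begin{Prop}\label{swap}
Let $u$ be a least energy nodal solution which is not even. Then $d=u-\tilde u$ has exactly two nodal regions, $N$ and $-N$.
\end{Prop}

\begin{proof}
Let $N$ be a nodal region of $d$. Since $d$ is odd, $-N$ is a nodal region of the opposite sign. Put $B=N\cup(-N)$ and
\[
v=u-d\chi_B\in H^1_0(\Omega).
\]
Then $(v,\nabla v)=(\tilde u,\nabla\tilde u)$ a.e.\ in $B$, and $(v,\nabla v)=(u,\nabla u)$ a.e.\ in $\Omega\setminus B$. As $B=-B$, the pairs $(v,|\nabla v|)$ and $(u,|\nabla u|)$ have the same distribution. Therefore $v\in\M$ and $\E(v)=\E(u)$.

By Lemma~\ref{min}, $v$ solves \eqref{P}. So $v-\tilde u$ solves a linear equation with a bounded potential, and it vanishes in the open set $B$. By unique continuation $v=\tilde u$ in $\Omega$. This means that $d=0$ outside $B$.
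\end{proof}

When $u$ is even, an odd Green function of $L$ takes the place of $d$.

\begin{Prop}\label{unst}
Let $u$ be an even nodal solution of \eqref{P} which does not change sign near $\partial\Omega$. Then $Q(\varphi)<0$ for some odd $\varphi\in H^1_0(\Omega)$.
\end{Prop}

\begin{proof}
The operator $L$ preserves parity. Assume by contradiction that its first eigenvalue $\mu$ on odd functions is nonnegative. We construct an odd admissible function $\psi$ such that $\{\psi>0\}$ is connected and
\begin{equation}\label{orth}
\int_{\partial\Omega}(\dn u)(\dn\psi)\,\nu=0.
\end{equation}
By Lemma~\ref{bdry}\,$c)$, $\dn u$ has a strict constant sign a.e. So \eqref{orth} contradicts Lemma~\ref{odd} with $g=|\dn u|$.

For every $e$, the function $\partial_eu\in H^1(\Omega)$ solves $L\partial_eu=0$ and has trace $(\dn u)(\nu\cdot e)$. Hence
\begin{equation}\label{green}
\int_\Omega(\partial_eu)\,L\varphi=-\int_{\partial\Omega}(\dn u)(\dn\varphi)(\nu\cdot e)\qquad\text{for all }\varphi\in H^2(\Omega)\cap H^1_0(\Omega).
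\end{equation}

\emph{Case $\mu=0$.} Let $\psi$ be an odd eigenfunction. Then \eqref{green} gives \eqref{orth}. Let $N$ be a nodal region of $\psi$ and $B=N\cup(-N)$. The function $\psi\chi_B$ is odd and $Q(\psi\chi_B)=0$, so it is also an eigenfunction. By unique continuation it equals $\psi$. Thus $\{\psi>0\}$ is connected.

\emph{Case $\mu>0$.} Since $u$ changes sign, it has an interior maximum point and an interior minimum point. One of them, say $a$, is not the origin. By evenness,
\begin{equation}\label{crit}
\nabla u(a)=\nabla u(-a)=0.
\end{equation}
Let $\Lambda$ be a radial function, smooth off the origin, equal to $-\frac1{2\pi}\log|x|$ near $0$ and supported in a small disc. Put $\psi_0=\Lambda(\cdot-a)-\Lambda(\cdot+a)$. Then
\[
L\psi_0=\delta_a-\delta_{-a}+k,\qquad k\in L^2(\Omega)\ \text{ odd}.
\]
Since $\mu>0$, there is an odd $\psi_1\in H^2(\Omega)\cap H^1_0(\Omega)$ with $L\psi_1=-k$. The function $\psi=\psi_0+\psi_1$ is odd and admissible, with $S=\{\pm a\}$. It tends to $\pm\infty$ at $\pm a$.

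As $\psi_0$ has compact support and $\partial_eu\in W^{2,r}_{\rm loc}$, we have
\[
0=\int_\Omega\psi_0\,L\partial_eu=\partial_eu(a)-\partial_eu(-a)+\int_\Omega k\,\partial_eu.
\]
By \eqref{crit}, the last integral is zero. Since $\psi=\psi_1$ near $\partial\Omega$, formula \eqref{green} with $\varphi=\psi_1$ gives \eqref{orth}.

One component of $\{\psi>0\}$ contains a punctured neighborhood of $a$. Any other component $N$ would stay away from $\pm a$. Then $\psi\chi_{N\cup(-N)}$ would be a nonzero odd function in $H^1_0(\Omega)$ on which $Q$ vanishes. This contradicts $\mu>0$, so $\{\psi>0\}$ is connected.
\end{proof}

\section{Proofs of Theorem~\ref{T1} and Theorem~\ref{T2}}

\begin{proof}[Proof of Theorem~\ref{T2}]
By \eqref{F} and the equation,
\[
Q(u^\pm)=\int_\Omega\big(f(u^\pm)u^\pm-f'(u^\pm)(u^\pm)^2\big)<0.
\]
Let $\varphi$ be given by Proposition~\ref{unst}. The functions $u^+$ and $u^-$ are even and live on disjoint sets, while $\varphi$ is odd. So the three functions are mutually $Q$-orthogonal, and $Q$ is negative definite on their span.
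\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Step 1: proof of $ii)$.} Suppose that $u$ is even. It has two nodal regions, so by Lemma~\ref{even} it does not change sign near $\partial\Omega$. Then Proposition~\ref{unst} contradicts Lemma~\ref{min}. Hence $u$ is not even, and Proposition~\ref{swap} gives $ii)$.

Put $d=u-\tilde u$ and $s=u+\tilde u$. Lemma~\ref{odd} applies to $\psi=d$. On the other hand, subtracting the identities \eqref{rel} for $u$ and $\tilde u$ gives
\begin{equation}\label{ds}
\int_{\partial\Omega}(\dn s)(\dn d)\,\nu=0.
\end{equation}

\emph{Step 2: $\dn u$ takes both signs.} Otherwise $\dn u$ and $\dn\tilde u$ have the same constant sign a.e., because $\dn\tilde u(z)=\dn u(-z)$. Then $\dn s$ has constant sign and $|\dn s|\ge|\dn d|$. So \eqref{ds} contradicts Lemma~\ref{odd} with $g=|\dn s|$.

\emph{Step 3: proof of $iii)$.} If $f$ is odd, then $s=u-(-\tilde u)$ is a difference of two solutions. Suppose that $s\not\equiv0$ and that $s$ has at most two nodal regions. By Lemma~\ref{even} and Lemma~\ref{bdry}\,$c)$, $\dn s$ has a strict constant sign a.e. Again \eqref{ds} contradicts Lemma~\ref{odd}.

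\emph{Step 4: the nodal set.} Near a point where $u=|\nabla u|=0$, the nodal set separates at least four sectors of alternating signs \cite{HW}. By the Jordan curve theorem this is impossible, since $\{u>0\}$ and $\{u<0\}$ are connected. Thus $\N(u)$ is a $C^2$ curve across which $u$ changes sign. Each of its components is either a Jordan curve or an open arc whose two ends leave every compact subset of $\Omega$.

Each such end converges to a point of $\partial\Omega$. If not, there is an interval of polar angles each of which is attained along the end at points arbitrarily close to $\partial\Omega$. By \eqref{rad}, $\dn u=0$ a.e.\ on the corresponding boundary arc, against Lemma~\ref{bdry}\,$b)$.

Suppose that the closure of a component is a Jordan curve meeting $\partial\Omega$ in at most one point. It encloses one of the two nodal regions. Then \eqref{rad} shows that $\dn u$ has constant sign, against Step~2.

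So every component is an arc with two distinct endpoints on $\partial\Omega$. Such an arc cuts $\Omega$ into two parts, one containing $\{u>0\}$ and the other $\{u<0\}$. Neither part can contain a second component, because $u$ would change sign across it. This proves $i)$.
\end{proof}

\section{The logarithmic problem in convex domains}

In this section $\Omega\subset\R^n$ is smooth, bounded and convex, and $F(s)=\frac12s^2(\log s^2-1)$. The functional $\E$ is of class $C^1$ and \eqref{fib} holds. So minimizers on $\M$ solve \eqref{Plog}, by the first part of the proof of Lemma~\ref{min}. Solutions belong to $C^2(\overline\Omega)$.

We use the following result of Gallo, Mosconi and Squassina \cite{GMS}: in a bounded convex domain, \eqref{Plog} has a positive solution $U$ such that $\log U$ is concave. We have $U\in C^\infty(\Omega)$, and $\dn U<0$ by V\'azquez's version of Hopf's lemma \cite{Va}. Put
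\[
\Gamma=\log U,\qquad A=-D^2\Gamma\ge0,\qquad w=U^2.
\]
We extend $w$ by zero, so that $w\in C^{1,1}(\R^n)$.

\begin{Lem}\label{conc}
We have $A\ge I$ in $\Omega$.
\end{Lem}

\begin{proof}
Let $\mathcal L=\Delta+2\nabla\Gamma\cdot\nabla=w^{-1}\dv(w\nabla\,\cdot\,)$. Differentiating twice the equation $\Delta\Gamma+|\nabla\Gamma|^2+2\Gamma=0$, we get $\mathcal LA=2A(A-I)$.

Take a smooth convex function $\beta$ with $\beta'<0$ on $(-\infty,1)$ and $\beta=0$ on $[1,\infty)$. The function $h=\tr\beta(A)$ is smooth and bounded. Since $X\mapsto\tr\beta(X)$ is convex on symmetric matrices,
\[
\mathcal Lh\ge2\tr\big(\beta'(A)A(A-I)\big)=:R\ge0.
\]
Let $\eta_\varepsilon=\eta(U/\varepsilon)$, where $\eta$ is smooth and nondecreasing, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. The function $\dv(w\nabla\eta_\varepsilon)$ is bounded uniformly in $\varepsilon$ and vanishes outside $\{\varepsilon\le U\le2\varepsilon\}$. Hence
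\[
\int_\Omega w\eta_\varepsilon R\le\int_\Omega h\,\dv(w\nabla\eta_\varepsilon)\to0.
\]
So $R\equiv0$, that is, $A$ never has an eigenvalue in $(0,1)$. By continuity, its smallest eigenvalue is either identically zero or everywhere at least $1$.

Since $\Gamma\to-\infty$ at $\partial\Omega$, the map $\nabla\Gamma$ is onto $\R^n$. By Sard's theorem $\det A\not\equiv0$, which excludes the first case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Assume by contradiction that $\dn u$ does not change sign, say $\dn u\le0$. The quotient $z=u/U$ belongs to $C^1(\overline\Omega)\cap C^2(\Omega)$ and satisfies
\begin{equation}\label{eqz}
-\dv(w\nabla z)=w\,z\log z^2\ \text{ in }\Omega,\qquad z\ge0\ \text{ on }\partial\Omega.
\end{equation}
We extend $z$ to a function in $C^1_c(\R^n)$.

\emph{Step 1: the competitors.} Write $\ell(\zeta)=\frac12|\nabla\zeta|^2-F(\zeta)$. For Lipschitz $\zeta$, the equation of $U$ gives $\E(U\zeta)=\int w\,\ell(\zeta)$. For small $y\in\R^n$ let $v_y=U\,z(\cdot-y)\in H^1_0(\Omega)$, and set
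\begin{align*}
J_\pm(y)&=\E(v_y^\pm)=\int_{\R^n}w(x+y)\,\ell(z^\pm)\,dx,\\
m_\pm(y)&=\int_\Omega(v_y^\pm)^2=\int_{\R^n}w(x+y)\,(z^\pm)^2\,dx.
\end{align*}
These functions are $C^2$, because $w\in W^{2,1}(\R^n)$ and the other factors are bounded.

We have $\E(tv_y^\pm)=t^2J_\pm-\frac12m_\pm t^2\log t^2$. Maximizing in $t$ for each sign produces an element of $\M$ with energy
\[
\Phi(y)=\sum_\pm\frac{m_\pm}2\exp\Big(\frac{2J_\pm-m_\pm}{m_\pm}\Big).
\]
Since $u\in\M$, we have $2J_\pm(0)=m_\pm(0)$ and $\Phi(0)=\E(u)$. Thus $0$ is a local minimum point of $\Phi$. Expanding the exponential, we get at $y=0$
\begin{equation}\label{second}
\nabla J_++\nabla J_-=0,\qquad
0\le\Delta\Phi=\int_\Omega\ell(z)\Delta w+\sum_\pm\frac{|2\nabla J_\pm-\nabla m_\pm|^2}{2m_\pm}.
\end{equation}

\emph{Step 2: $\nabla J_\pm(0)=0$.} Let
\[
T=\nabla z\otimes\nabla z-\ell(z)I,\qquad T_u=\nabla u\otimes\nabla u-\ell(u)I.
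\]
By \eqref{eqz} and \eqref{Plog},
\begin{equation}\label{stress}
\dv(wT)=-\ell(z)\nabla w,\qquad\dv T_u=0.
\end{equation}
We have $\nabla u=U\nabla z+z\nabla U$ and $F(u)-wF(z)=\frac12z^2w\log w$. Hence $X=wT-T_u$ satisfies $|X|\le C|z|$.

With $\eta$ as in Lemma~\ref{conc}, the function $\eta(-z/\varepsilon)$ has compact support in $\Omega$, because $z\ge0$ on $\partial\Omega$. By \eqref{stress},
\[
\Big|\int_\Omega\eta(-z/\varepsilon)\,\ell(z)\nabla w\Big|
=\Big|\int_\Omega X\,\nabla\big(\eta(-z/\varepsilon)\big)\Big|
\le C\,\big|\Omega\cap\{\varepsilon\le-z\le2\varepsilon\}\big|\to0.
\]
Thus $\nabla J_-(0)=\int_{\{z<0\}}\ell(z)\nabla w=0$. By \eqref{second}, also $\nabla J_+(0)=0$.

\emph{Step 3: conclusion.} From \eqref{stress} and $w\nabla\Gamma=\frac12\nabla w$ we get
\[
\dv(wT\nabla\Gamma)=-w\,A\nabla z\cdot\nabla z-\tfrac12\ell(z)\Delta w.
\]
The right-hand side is bounded. The field $wT\nabla\Gamma=\frac12T\nabla w$ is continuous on $\overline\Omega$ and vanishes on $\partial\Omega$. Integrating and using Lemma~\ref{conc},
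\begin{equation}\label{neg}
\int_\Omega\ell(z)\Delta w=-2\int_\Omega w\,A\nabla z\cdot\nabla z\le-2\int_\Omega w|\nabla z|^2.
\end{equation}

Next, $\nabla m_\pm(0)=-2\int w\,z^\pm\nabla z^\pm$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\frac{|\nabla m_\pm(0)|^2}{2m_\pm(0)}<2\int_\Omega w|\nabla z^\pm|^2.
\end{equation}
The inequality is strict. Equality would force $\nabla z^\pm=b\,z^\pm$ in $\Omega$ for a constant vector $b$, and then $z^\pm$ would vanish either everywhere or nowhere in $\Omega$.

By Step~2, \eqref{neg} and \eqref{cs}, we have $\Delta\Phi(0)<0$. This contradicts \eqref{second}, so $\dn u$ changes sign. Since $n\ge2$, the boundary has connected inner collars of arbitrarily small width, and $u$ must vanish somewhere in each of them. Hence $\overline{\N(u)}$ meets $\partial\Omega$.
\end{proof}

\section{Low energy solutions and asymptotic antisymmetry}

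Let $\Omega$ be as in Theorem~\ref{T4} and write $H(x,y)=G(x,y)+\frac1{2\pi}\log|x-y|$. We recall the following result of \cite{GGP1}, see also \cite[Section 5]{GGP2}. Under \eqref{low} and along a subsequence,
\[
pw_p\to8\pi\sqrt e\,\big(G(\cdot,a_1)-G(\cdot,a_2)\big)\quad\text{in }C^1_{\rm loc}(\Omega\setminus\{a_1,a_2\}),
\]
where $a_1\neq a_2$ are points of $\Omega$ and $(a_1,a_2)$ is a critical point of
\[
\Psi(x_1,x_2)=H(x_1,x_1)+H(x_2,x_2)-2G(x_1,x_2).
\]
The next lemma is a two-point version of the convexity theorem of Caffarelli and Friedman for the Robin function \cite{CF}.

\begin{Lem}\label{KR}
For any distinct $a_1,a_2\in\Omega$, the function $W(y)=\Psi(a_1+y,a_2+y)$ is strictly concave on the convex set $(\Omega-a_1)\cap(\Omega-a_2)$.
\end{Lem}

\begin{proof}
Since the points are arbitrary, it suffices to show that $\partial_e^2W(0)<0$ for every unit vector $e$. Put $q_1=1$ and $q_2=-1$. Up to a constant, $W(y)=\sum_{i,j}q_iq_jH(a_i+y,a_j+y)$. Define
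\[
V=\sum_jq_jG(\cdot,a_j),\qquad h(x)=\sum_jq_j\,\big(e\cdot(\nabla_1+\nabla_2)H\big)(x,a_j),
\]
where $\nabla_1$ and $\nabla_2$ act on the first and second variables. The function $h$ is harmonic. Since $(\nabla_1+\nabla_2)(G-H)=0$, we have $h=(\dn V)(\nu\cdot e)$ on $\partial\Omega$. By the symmetry of $H$ and Green's representation formula,
\[
\tfrac12\partial_e^2W(0)=\sum_iq_i\,\partial_eh(a_i)=-\int_{\partial\Omega}(\partial_eh)\,\dn V.
\]

Let $\tau$ be the unit tangent and $\kappa\ge0$ the curvature, so that $\nu'=\kappa\tau$ and $\tau'=-\kappa\nu$. Write $\partial_eh=(\nu\cdot e)\dn h+(\tau\cdot e)h'$. An integration by parts along $\partial\Omega$ gives $\int_{\partial\Omega}(\tau\cdot e)h'\,\dn V=\frac12\int_{\partial\Omega}\kappa(\dn V)^2$. Therefore
\[
\tfrac12\partial_e^2W(0)=-\int_\Omega|\nabla h|^2-\frac12\int_{\partial\Omega}\kappa\,(\dn V)^2.
\]
This is negative, because $\kappa>0$ on some arc and $\dn V$ cannot vanish identically on an arc.
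\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $(a_1,a_2)$ be as above, so that $\nabla W(0)=0$. Since $\Omega=-\Omega$, we have $\Psi(x_1,x_2)=\Psi(-x_2,-x_1)$. Hence $W$ is symmetric with respect to the point $y_0=-(a_1+a_2)/2$, and $\nabla W(y_0)=0$. By Lemma~\ref{KR}, $W$ has only one critical point. Thus $y_0=0$, that is, $a_2=-a_1$.
\end{proof}

\end{document}
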